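# Multimode Raman light-atom interface beyond weak coupling: from triples of modes to cascades of three-mode operations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the mode structure of a Raman interface in a long atomic ensemble with both Stokes and anti-Stokes scattering, without assuming weak coupling. The known decomposition into independent triples of modes is not exact at any nonzero coupling. Even in the weak limit it misses half of the four-wave-mixing photons. We find what replaces it. When anti-Stokes scattering dominates and the interaction is strong, all but a vanishing fraction of the coupled spinwaves belong to independent chains of $2m+1$ modes. Each chain is a cascade of $m$ identical three-mode operations. The fraction of spinwaves in chains of length $m$ is $2\sqrt m-\sqrt{m-1}-\sqrt{m+1}$, so only $2-\sqrt2\approx59\%$ remain in triples. The decomposition holds in operator norm with explicit error bounds, and these fractions cannot be increased. We also obtain the exact joint counting statistics of photons and atomic excitations for all values of the two couplings. The same fractions govern its strong-coupling limit, whichever process dominates.

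## 1. Introduction

Off-resonant Raman scattering is used both to entangle light with atomic spinwaves [1] and to store light in them [2]. With a single sideband, the Green functions are known [3], and the interaction splits at any coupling into independent pairs of modes. Each pair undergoes squeezing or a beamsplitter transformation [2,4,5]. In alkali vapors, however, one pump drives both sidebands, and the resulting four-wave mixing is a major source of noise in quantum memories [6]. This noise has been studied for propagating fields [7] and in cavities [8,9]. It has been reduced by absorbing the unwanted sideband [10] and by shaping the spinwave through the Hankel-type mapping between light and atoms [11].

Less is known about the modes of the two-sideband interaction. The problem is solved when atomic motion averages over the cell and leaves a single spinwave [12]. For a long ensemble the closest work is that of Parniak, Pęcak and Wasilewski [13]. They found that at weak coupling the interface splits into triples of modes, one atomic, one Stokes and one anti-Stokes. Each triple passes through two beamsplitters and a squeezer. To our knowledge, no decomposition beyond weak coupling has been given.

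Here we remove this restriction within the same model. We prove that the triples are never exactly independent. At strong, anti-Stokes-dominated coupling we construct a decomposition in which the three-mode operation of Ref. [13] acts $m$ times on one spinwave, and we count the spinwaves with each $m$. We then calculate the output statistics exactly and show that they carry the signature of these cascades in both regimes.

Section 2 solves the field equations, explains why the triples fail, and derives the estimates needed later. Section 3 contains the decomposition and the output states. Section 4 summarizes the results and their limits.

## 2. Evolution of fields

### 2.1 Maxwell-Bloch equations

We adopt the model of Ref. [13]. It is one-dimensional, lossless, phase matched and linear in the atomic excitation. Collisions with the buffer gas are fast, so Doppler broadening enters only through the averaged, purely imaginary coefficients $\bar c_R$ and $\bar c_W$ and a Stark shift.

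We absorb the shift and all constant phases into the fields. We measure $z$ in units of the sample length $L$ and $t$ in units of the pulse duration $T$. The spinwave $\hat b$, the anti-Stokes field $\hat r$ and the Stokes field $\hat w$ then obey

$$\partial_z\hat r=-\sqrt{a_R}\,\hat b,\qquad \partial_z\hat w^\dagger=-\sqrt{a_W}\,\hat b,\qquad \partial_t\hat b=\sqrt{a_R}\,\hat r-\sqrt{a_W}\,\hat w^\dagger ,\tag{1}$$

where $a_{R,W}=|\bar c_{R,W}|^2LT>0$. We write

$$\gamma=a_R-a_W,\qquad g=|\gamma|,\qquad \rho=\tanh^2\zeta=\frac{\min(a_R,a_W)}{\max(a_R,a_W)} .$$

The interaction strength $g$ equals $|\kappa|LT$ in the notation of Ref. [13]. All limits $g\to\infty$ are taken at fixed $\zeta$. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ of an operator are the operator, trace and Hilbert-Schmidt norms.

### 2.2 Input-output relations

On $L^2(0,1)$ let $(Vf)(x)=\int_0^xf$ and $(\Pi f)(x)=f(1-x)$, and let $\mathbf 1$ be the constant function. The operator $V$ is Hilbert-Schmidt and injective, with dense range and zero spectral radius. Any power series with a nonzero radius of convergence can therefore be evaluated at $V$. We also have

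$$\Pi V\Pi=V^\dagger,\qquad V+V^\dagger=|\mathbf 1\rangle\langle\mathbf 1|,\qquad (e^{-aV}\mathbf 1)(x)=J_0(2\sqrt{ax}).\tag{2}$$

The combination $\hat e=\sqrt{a_R}\,\hat r-\sqrt{a_W}\,\hat w^\dagger$ obeys $\partial_z\hat e=-\gamma\hat b$ and $\partial_t\hat b=\hat e$. Integrating one of these equations and inserting it into the other gives the transformation of $(\hat b,\hat r,\hat w^\dagger)$ from input to output:

$$\mathbf G=\begin{pmatrix}e^{-\gamma V}&\sqrt{a_R}\,Q&-\sqrt{a_W}\,Q\\ -\sqrt{a_R}\,Q&1-a_RF&\sqrt{a_Ra_W}\,F\\ -\sqrt{a_W}\,Q&-\sqrt{a_Ra_W}\,F&1+a_WF\end{pmatrix},\qquad F=\frac{1-e^{-\gamma V}}{\gamma}.\tag{3}$$

Here $Q$ has the kernel $J_0(2\sqrt{\gamma x(1-y)})$, and $F=V$ at $\gamma=0$. We denote the blocks by $G_{br}$, $G_{rw}$ and so on. By Eq. (1), $\mathbf G$ conserves $\|b\|^2+\|r\|^2-\|w\|^2$.

Let $C=e^{-gV}$, and let $H$ have the symmetric kernel $\sqrt g\,J_0(2\sqrt{gxy})$. For $\gamma>0$ we use the hyperbolic rotation of Ref. [13] to define a bright and a dark field, $(\hat c,\hat d^\dagger)^{\mathrm T}=R\,(\hat r,\hat w^\dagger)^{\mathrm T}$. Then

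$$\mathbf G=(1\oplus R^{-1})(\mathbf S\oplus1)(1\oplus R),\quad R=\begin{pmatrix}\cosh\zeta&-\sinh\zeta\\-\sinh\zeta&\cosh\zeta\end{pmatrix},\quad \mathbf S=\begin{pmatrix}C&H\Pi\\-H\Pi&C\end{pmatrix}.\tag{4}$$

The conservation law makes $\mathbf S$ an isometry, so that

$$D:=1-C^\dagger C=\Pi H^2\Pi,\qquad C^\dagger H\Pi=\Pi HC.\tag{5}$$

Conjugation by $\Pi\oplus(-\Pi)$ turns $\mathbf S$ into $\mathbf S^\dagger$, so $\mathbf S$ is unitary. Equation (5) involves only $g$, and we use it for both signs of $\gamma$.

### 2.3 Singular modes

By Eqs. (2) and (5), the self-adjoint operators $H$ and $C\Pi$ commute. In their common eigenbasis $\psi_n$, the transformation $\mathbf S$ is a set of beamsplitters with input modes $\Pi\psi_n$ and output modes $\psi_n$. Up to a change of variable, the $\psi_n$ are Slepian's generalized prolate spheroidal functions [14].

The dark field, however, leaves in the mode $\Pi\psi_n$ in which it entered. These modes close into triples only if $\Pi\psi_n=\pm\psi_n$. This is true of the Legendre polynomials used in Ref. [13], which describe the limit $g\to0$. We now show that no choice of modes works at finite coupling.

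A closed group of modes, finite or infinite, is specified by orthogonal projectors $P^{\rm in}_x$ and $P^{\rm out}_x$, with $x=b,r,w$, such that $G_{xy}P_y^{\rm in}=P_x^{\rm out}G_{xy}$ for all $x,y$.

*For $\gamma\neq0$ these six projectors are either all zero or all the identity. For $\gamma=0$ the same holds for the four optical projectors.*

To see this, note that $P=P_r^{\rm in}$ commutes with $Y=G_{rr}^{-1}G_{rw}G_{ww}^{-1}G_{wr}$. Since $G_{rr}G_{ww}=e^{-\gamma V}-a_Ra_WF^2$, it also commutes with

$$\frac{Y}{Y-1}=a_Ra_WF^2e^{\gamma V}=a_Ra_W\,\frac{4\sinh^2(\gamma V/2)}{\gamma^2}=a_Ra_WV^2+\dots\tag{6}$$

This is a power series in $V^2$ with a nonzero linear term, so it can be inverted. Hence $P$ commutes with $V^2$ and with its adjoint.

The operator $V^2-V^{2\dagger}$ has the kernel $t-t'$. Its range is spanned by $e_0=\mathbf 1$ and $e_1=\sqrt3(2t-1)$, so $P$ preserves this plane. In the basis $e_0,e_1$, the operator $V^2-V^{2\dagger}$ is a nonzero antisymmetric matrix, while $V^2+V^{2\dagger}$ compresses to $\mathrm{diag}(1/3,-1/5)$. A projector commuting with both matrices is $0$ or $1$. Powers of $V^2$ applied to the plane span all polynomials, so $P=0$ or $P=1$ on the whole space.

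Passing to the complementary group if necessary, take $P=0$. The blocks $G_{rr}$, $G_{wr}$ and $G_{ww}$ are injective with dense range, which forces the other optical projectors to vanish. For $\gamma\ne0$ the operator $Q$ is injective, because the Taylor coefficients of $Qu$ are nonzero multiples of the moments of $\Pi u$. Thus $P_b^{\rm in}=0$, and invertibility of $G_{bb}$ gives $P_b^{\rm out}=0$. This completes the argument.

The failure matters at the lowest order in which four-wave mixing occurs. For vacuum input and weak coupling, the mean number of anti-Stokes photons is

$$\|G_{rw}\|_2^2\simeq a_Ra_W\|V\|_2^2=\tfrac12a_Ra_W .$$

A description by triples retains only the elements of $V$ that are diagonal in the Legendre basis. By Eq. (2) these equal $\frac12\delta_{n0}$, which gives $\frac14a_Ra_W$, half of the true value.

### 2.4 Delayed modes

Equation (4) also suggests how to repair the decomposition. A spinwave is emitted into some bright mode $v$. To recover $\hat r$ and $\hat w$ in that mode we need the dark field in $v$. Including it brings in the bright input in $v$, which leaves as $Cv$, and so on. Although the light crosses the cell only once, we must follow the operators

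$$E_k=C^kH,\qquad A_k=E_k^\dagger E_k,\qquad 1\ge A_0\ge A_1\ge\dots\ge0 .\tag{7}$$

The ordering holds because $\|C\|\le1$.

By Eq. (2), the kernel of $E_k$ is $\sqrt g\,J_0(2\sqrt{gt(z+k)})$. It is the kernel of $H$ for a cell displaced by $k$ lengths. Let $\Theta_k$ project $L^2(0,\infty)$ onto the cell $(k,k+1)$. Let $\mathcal U$ be the Hankel transform on $L^2(0,\infty)$ with the kernel $\sqrt g\,J_0(2\sqrt{gtz})$, which is a unitary involution [15]. Identifying each cell with $(0,1)$, we have

$$E_k=\Theta_0\,\mathcal U\,\Theta_k,\qquad E_k^\dagger E_{k'}=\Theta_k\mathcal P\,\Theta_{k'},$$

where $\mathcal P=\mathcal U\Theta_0\mathcal U$ is a projector. Lommel's integral [15] shows that $\mathcal P$ has the Bessel kernel, familiar from random matrix theory [16]:

$$\mathcal P(z,z')=\frac{\alpha_1(z)\alpha_0(z')-\alpha_0(z)\alpha_1(z')}{z-z'},\qquad \alpha_i(z)=(gz)^{i/2}J_i(2\sqrt{gz}).\tag{8}$$

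Its diagonal is $g\,(J_0^2+J_1^2)(2\sqrt{gz})$. Integrating gives $\operatorname{Tr}A_k=M((k+1)g)-M(kg)$, where

$$M(g)=2g\,(J_0^2+J_1^2)-\sqrt g\,J_0J_1=\frac2\pi\sqrt g+O(g^{-1/2})\tag{9}$$

and the Bessel functions are taken at $2\sqrt g$. The oscillating terms of order one cancel in the standard large-argument expansion. The quantity $M(g)=\operatorname{Tr}H^2$ is the sum of the readout efficiencies of $\mathbf S$, that is, the effective number of coupled spinwaves.

The numbers that will count the chains are

$$N_m=\operatorname{Tr}(A_{m-1}-A_m)=2M(mg)-M((m-1)g)-M((m+1)g),\qquad m\ge1.\tag{10}$$

They are nonnegative and sum to $M(g)$. By Eq. (9),

$$N_m=\frac2\pi\sqrt g\;p_m+O(g^{-1/2}),\qquad p_m=2\sqrt m-\sqrt{m-1}-\sqrt{m+1}.\tag{11}$$

The first fractions are $p_1\approx0.586$, $p_2\approx0.096$ and $p_3\approx0.050$, and $\sum_mp_m=1$.

### 2.5 Partially transmitted modes

We need to know that almost all eigenvalues of $A_k$ are very close to $0$ or $1$, uniformly in $k$. Take $g\ge2$ and put

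$$l=\lceil\log_4g\rceil,\qquad \nu=4l+4,\qquad B_k=(1-\Theta_k)\mathcal P\Theta_k .$$

Then $B_k^\dagger B_k=A_k-A_k^2$, so $\|B_k\|\le1/2$. We show that the singular values of $B_k$, in decreasing order, satisfy

$$s_{j\nu+1}(B_k)\le3^{1-j},\qquad j=1,2,\dots\tag{12}$$

The method is the displacement-rank argument of Ref. [17], which was applied to the sinc kernel in Ref. [18]. We split the cell into two edges of width $1/g$ and an interior, and approximate $B_k$ on each part by an operator of low rank.

Let $B'$ be the restriction of $B_k$ to the interior. Put $\xi=(z-k)/(k+1-z)$ and introduce a rational function of Newman's type [19],

$$\Omega(z)=\prod_{i=-l}^{l}\frac{\xi-4^i}{\xi+4^i}=\frac{\Omega_1(z)}{\Omega_2(z)},\tag{13}$$

where $\Omega_{1,2}$ are polynomials of degree at most $2l+1$. In the interior, $4^{-l}\le\xi\le4^l$. One factor then has modulus at most $1/3$ and the others at most $1$. Outside the cell $\xi<0$, so $|1/\Omega|\le1$. Consequently $\|\Omega^{-j}B'\Omega^j\|\le\frac123^{-j}$.

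The difference $B'-\Omega^{-j}B'\Omega^j$ has the kernel

$$\frac{\alpha_1(z)\alpha_0(z')-\alpha_0(z)\alpha_1(z')}{\Omega_1^j(z)\,\Omega_2^j(z')}\cdot\frac{\Omega_1^j(z)\Omega_2^j(z')-\Omega_1^j(z')\Omega_2^j(z)}{z-z'} .$$

The last factor is a polynomial in $z'$ of degree below $j(2l+1)$. The rank of the difference is therefore at most $2j(2l+1)$.

On each edge we write $B_k=(1-\Theta_k)\mathcal U E_k$ and replace the kernel of $E_k$ by its Taylor polynomial of degree $j-1$ in $z$ about the midpoint. This gives an operator of rank at most $j$. The inequality $|J_j(x)|\le(x/2)^j/j!$ implies $|\partial_z^jJ_0(2\sqrt{gtz})|\le g^j/j!$ for $t\le1$. The remainder thus has Hilbert-Schmidt norm at most $2^{-j}/(j!)^2\le\frac323^{-j}$.

The three ranks add up to at most $j\nu$. The three remainders act on orthogonal subspaces, so their sum has norm at most $(\frac14+\frac94+\frac94)^{1/2}3^{-j}<3^{1-j}$. This proves Eq. (12).

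Summing the singular values, with $\|B_k\|\le1/2$ used for the first $2\nu$ of them, we obtain

$$\|B_k\|_1\le\tfrac32\nu,\qquad \operatorname{Tr}(A_k-A_k^2)\le\tfrac34\nu .\tag{14}$$

Every eigenvalue $a$ of $A_k$ obeys $\min(a,1-a)\le2a(1-a)$. Two facts follow:

- The number of eigenvalues above $1/2$ differs from $\operatorname{Tr}A_k$ by at most $\frac32\nu$.
- At most $j\nu$ eigenvalues lie in $(\delta,1-\delta)$, where $\delta=2\cdot9^{1-j}$.

## 3. Results

### 3.1 Parameters and circuit diagram

In this subsection $a_R>a_W$. A *chain of length $m$* consists of one atomic mode and $m$ temporal modes in each sideband. The temporal mode functions are the same for both sidebands, and the same at the input and output. The chain leaves the dark modes $\hat d_k$ unchanged and acts on the others as

$$\hat c_1^{\rm(out)}=-\hat b^{\rm(in)},\qquad \hat c_{k+1}^{\rm(out)}=-\hat c_k^{\rm(in)}\quad(1\le k<m),\qquad \hat b^{\rm(out)}=\hat c_m^{\rm(in)} .\tag{15}$$

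This is a sequence of swaps of $\hat b$ with $\hat c_1,\dots,\hat c_m$. In terms of the physical fields, each swap is the three-mode operation

$$\mathbf G_1=\begin{pmatrix}0&\cosh\zeta&-\sinh\zeta\\-\cosh\zeta&-\sinh^2\zeta&\cosh\zeta\sinh\zeta\\-\sinh\zeta&-\cosh\zeta\sinh\zeta&\cosh^2\zeta\end{pmatrix}.\tag{16}$$

Up to signs of the modes, this is the circuit of Ref. [13] at full transfer. It consists of a squeezer with $\cosh\chi=\cosh^2\zeta$ between two beamsplitters with $\eta=(1+\cosh^2\zeta)^{-1/2}$. The whole chain is shown in Fig. 1.

```
b(in) ──[ G₁ ]────[ G₁ ]── ··· ──[ G₁ ]── b(out)
          ║         ║              ║
        r₁,w₁     r₂,w₂         r_m,w_m
```

*Figure 1. A chain of length $m$. One atomic mode meets $m$ pairs of sideband modes in turn. A triple is the case $m=1$.*

Our main result is the following. *Let $g\ge2$. Choose an integer $K\ge1$ and an accuracy $0<\epsilon\le1$, and put $j=\lceil\log_3(68\,e^{2\zeta}K^2/\epsilon)\rceil$. There are orthonormal input and output modes forming $q_m$ chains of each length $m\le K$, such that*

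$$\|\mathbf G\,I_{\rm in}-I_{\rm out}\mathbf G_{\rm ch}\|\le\epsilon,\qquad \|I_{\rm out}^\dagger\mathbf G-\mathbf G_{\rm ch}I_{\rm in}^\dagger\|\le\epsilon,\tag{17}$$

$$q_m\ge N_m-(2j+3)\nu .\tag{18}$$

*Here $\mathbf G_{\rm ch}$ is the direct sum of the ideal chains, and the columns of the isometries $I_{\rm in}$ and $I_{\rm out}$ are the mode functions.*

Equation (17) says that, to accuracy $\epsilon$, the chains exchange nothing with one another or with the rest of the interface.

To see what this implies, take $\epsilon$ to be any fixed inverse power of $g$ and $K\approx(g/\ln^4g)^{1/3}$. Then

$$M(g)-\sum_{m\le K}q_m\le\operatorname{Tr}A_K+K(2j+3)\nu=O(g^{1/3}\ln^{2/3}g).$$

This is a vanishing fraction of the $\frac2\pi\sqrt g$ coupled spinwaves. The result resembles the Halmos-Wallen decomposition of an operator whose powers are all partial isometries [20]. The powers of $C$ have this property only approximately, so we construct the modes directly.

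**Choice of spinwaves.** Put $\delta=2\cdot9^{1-j}$. Let $\mathcal V_m$ consist of the functions that lie in the spectral subspace $A_{m-1}\ge1-\delta$ and are orthogonal to the spectral subspace $A_m>\delta$. By Section 2.5, the first subspace has dimension at least $\operatorname{Tr}A_{m-1}-(j+\frac32)\nu$. The second has dimension at most $\operatorname{Tr}A_m+(j+\frac32)\nu$. Thus $q_m=\dim\mathcal V_m$ obeys Eq. (18).

For a normalized $\varphi\in\mathcal V_m$, Eq. (7) gives

$$\|E_k\varphi\|^2\ge1-\delta\quad(k<m),\qquad \|E_m\varphi\|^2\le\delta .\tag{19}$$

We assign to $\varphi$ the mode functions

$$u^{\rm(in)}=\Pi\varphi,\qquad v_k=(-1)^{k-1}E_{k-1}\varphi\quad(1\le k\le m),\qquad u^{\rm(out)}=H\Pi v_m .\tag{20}$$

The transformation $\mathbf S$ maps $(u^{\rm(in)},0)$ to $(Cu^{\rm(in)},-v_1)$, and it maps $(0,v_k)$ to $(H\Pi v_k,Cv_k)$. By unitarity and Eq. (19), each unwanted component has norm at most $\sqrt\delta$. These components are $Cu^{\rm(in)}$, the functions $H\Pi v_k$ for $k<m$, and $Cv_m$. The remaining components reproduce Eq. (15).

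Collect the maps $\varphi\mapsto u^{\rm(in)},v_1,\dots,v_m$ for all $m\le K$ into one operator $X=X_b\oplus X_c$. Its domain is a direct sum of $\ell=K(K+3)/2\le2K^2$ blocks, namely $m+1$ copies of each $\mathcal V_m$. Define $X'=X_b'\oplus X_c$ in the same way, with $u^{\rm(out)}$ in place of $u^{\rm(in)}$. If $\mathbf S_{\rm ch}$ denotes the signed permutation (15), we have shown that

$$\|\mathbf SX-X'\mathbf S_{\rm ch}\|\le\sqrt{\ell\delta}.\tag{21}$$

**Orthogonality.** Take normalized $\varphi\in\mathcal V_m$ and $\varphi'\in\mathcal V_{m'}$. If $m<m'$, Eq. (19) gives

$$|\langle\varphi,\varphi'\rangle|\le\|A_m\varphi\|+\|(1-A_m)\varphi'\|\le2\sqrt\delta .$$

Now allow any $m,m'$, and let $k<m$ and $k'<m'$. Denote by $\varphi_k$ and $\varphi'_{k'}$ the two functions placed in the cells $k$ and $k'$. Since $\mathcal P$ is a projector,

$$\langle E_k\varphi,E_{k'}\varphi'\rangle=\delta_{kk'}\langle\varphi,\varphi'\rangle-\langle(1-\mathcal P)\varphi_k,(1-\mathcal P)\varphi'_{k'}\rangle .$$

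By Eq. (19), the last term has modulus at most $\delta$. Every block of $X^\dagger X-1$ therefore has norm at most $3\sqrt\delta$. The singular values of $X$ lie within $3\ell\sqrt\delta$ of unity. By Eq. (21), those of $X'$ lie within $4\ell\sqrt\delta<1$ of unity.

Replace $X$ by the isometry $\tilde X=X(X^\dagger X)^{-1/2}$, and likewise $X'$ by $\tilde X'$. Both remain block diagonal and still share their optical block. The two replacements change the operators by at most $3\ell\sqrt\delta$ and $4\ell\sqrt\delta$, so

$$\|\mathbf S\tilde X-\tilde X'\mathbf S_{\rm ch}\|\le8\ell\sqrt\delta\le68K^23^{-j}\le e^{-2\zeta}\epsilon .$$

By unitarity the same bound holds for $\tilde X'^\dagger\mathbf S-\mathbf S_{\rm ch}\tilde X^\dagger$. We use the common optical modes for the dark field as well, which introduces no error. The resulting isometries $I_{\rm in}$ and $I_{\rm out}$ intertwine the rotation $R$. Since $\|R^{\pm1}\|=e^\zeta$, Eq. (4) now gives Eq. (17). This completes the construction.

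**Optimality.** Consider any system of chains obeying Eq. (17), and put $\epsilon'=e^{2\zeta}\epsilon$. Follow the atomic input $u$ of a chain of length $m$ through its $m+1$ steps. Each step is a contraction and has error at most $\epsilon'$. If $(m+1)\epsilon'<1$, Eq. (5) therefore gives

$$\langle\Pi u,(A_{m-1}-A_m)\Pi u\rangle=\|H\Pi C^{m-1}H\Pi u\|^2\ge[1-(m+1)\epsilon']^2 .$$

The operator $A_{m-1}-A_m$ is positive and has trace $N_m$. Summing over the orthonormal inputs yields

$$q_m\le\frac{N_m}{[1-(m+1)\epsilon']^2}.\tag{22}$$

Together, Eqs. (11), (18) and (22) show that the maximal fraction of spinwaves in chains of length $m$ tends to $p_m$ when $\epsilon$ is an inverse power of $g$.

Nor can more triples be found by allowing other mode functions or other three-mode operations. Suppose that $\mathbf G$ maps each input mode of a triple to within $\epsilon$ of the span of its outputs, and that $\mathbf G^{-1}$ does the converse. Suppose also that its spinwave $u$ is read out, $\|Cu\|\le\epsilon$. Put $v=H\Pi u$. Then $\|v\|^2\ge1-\epsilon^2$, and $\|C^\dagger v\|\le\epsilon$ by Eq. (5). We use three blocks of $\mathbf G$ in turn, with error constants that depend only on $\zeta$.

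1. Since $G_{wb}u=-v\sinh\zeta$, the Stokes output mode is $v+O(\epsilon)$, up to a phase.
2. The blocks of $\mathbf G^{-1}$ are those of $\mathbf G^\dagger$ up to signs. Since $G_{wr}^\dagger v\propto(C^\dagger-1)v$, the anti-Stokes input mode is also $v+O(\epsilon)$, up to a phase.
3. The function $G_{wr}v\propto(C-1)v$ must be nearly parallel to the Stokes output mode. Hence $Cv=\langle v,Cv\rangle v+O(\epsilon)$, which is $O(\epsilon)$ because $C^\dagger v$ is.

It follows that $\langle\Pi u,(A_0-A_1)\Pi u\rangle=\|v\|^2-\|Cv\|^2=1-O(\epsilon^2)$. There are thus at most $N_1[1+O(\epsilon^2)]$ such triples with orthogonal spinwaves.

The constants in Eq. (18) are crude, and that bound becomes informative only for $g$ in the millions. The recipe (20), however, applies at any $g$. An eigenfunction of $A_{m-1}-A_m$ with eigenvalue $1-\delta$ satisfies Eq. (19), so its eigenvalue certifies the accuracy of the chain that it generates.

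### 3.2 Output states

We now allow either process to dominate and take the vacuum as input. The numbers of excitations at the output satisfy $\hat n_w=\hat n_r+\hat n_b$. Their joint distribution is therefore determined by $\Phi(x,y)=\langle x^{\hat n_r}y^{\hat n_b}\rangle$ for $0\le x,y\le1$.

The reduced state of $\hat b$ and $\hat r$ is a multimode thermal state, populated through the blocks $G_{bw}$ and $G_{rw}$. The standard generating function of such a state gives

$$\Phi^{-1}=\det\left[1+(1-x)G_{rw}^\dagger G_{rw}+(1-y)G_{bw}^\dagger G_{bw}\right].\tag{23}$$

**Exact statistics.** We first note that for any convergent power series $h$ with $h(0)=1$ and real $h'(0)$,

$$\det\left[h(V)^\dagger h(V)\right]=e^{h'(0)} .\tag{24}$$

Indeed, $Z=\ln h(V)$ differs from $h'(0)V$ by a trace-class operator with zero spectrum, which is traceless by Lidskii's theorem [21]. Equation (2) then gives $\operatorname{Tr}(Z+Z^\dagger)=h'(0)$. This trace is the derivative of $\ln\det(e^{\tau Z^\dagger}e^{\tau Z})$ for every $\tau$, and Eq. (24) follows.

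Put $\sigma=0$ for $a_R>a_W$ and $\sigma=1$ for $a_R<a_W$. Equation (3) and the conservation law give

$$G_{rw}=\cosh\zeta\sinh\zeta\,(1-C)C^{-\sigma},\qquad G_{bw}^\dagger G_{bw}=\frac{a_W}{g}\,(C^{-\sigma})^\dagger DC^{-\sigma}.$$

Define $\mu\in[0,1)$ and $\beta$ by

$$\frac{\mu}{(1-\mu)^2}=(1-x)\cosh^2\zeta\sinh^2\zeta,\qquad \beta=\frac{(1-\mu)\left[(1-y)a_W/g-\sigma\right]-\mu}{1+\mu}.\tag{25}$$

We use $(C^\sigma)^\dagger C^\sigma=1-\sigma D$ and the identity

$$(1-\mu)^2+\mu(1-C)^\dagger(1-C)=(1-\mu C)^\dagger(1-\mu C)-\mu(1-\mu)D .$$

The operator in Eq. (23) then becomes

$$O^\dagger\left[1+\beta(1-\mu^2)(1-\mu C^\dagger)^{-1}D(1-\mu C)^{-1}\right]O,\qquad O=\frac{1-\mu C}{1-\mu}\,C^{-\sigma}.$$

Equation (24) evaluates $\det O^\dagger O$. We conjugate the bracket by $\Pi$ and use Eq. (5) together with $\det(1+AB)=\det(1+BA)$. The result, *exact for every $g>0$*, is

$$\Phi^{-1}=\exp\left[g\left(\sigma+\frac{\mu}{1-\mu}\right)\right]\det(1+\beta\mathcal A_\mu),\qquad \mathcal A_\mu=(1-\mu^2)\sum_{k,k'\ge0}\mu^{k+k'}E_k^\dagger E_{k'} .\tag{26}$$

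The operator $\mathcal A_\mu$ is the compression of $\mathcal P$ by the isometry $\varphi\mapsto\sqrt{1-\mu^2}\sum_k\mu^k\varphi_k$. Hence $0\le\mathcal A_\mu\le1$.

For $a_R>a_W$, differentiating Eq. (26) at $x=y=1$ gives

$$\langle\hat n_b\rangle=M(g)\sinh^2\zeta,\qquad \langle\hat n_r\rangle=[g-M(g)]\cosh^2\zeta\sinh^2\zeta .\tag{27}$$

The remaining case is $a_R=a_W=a$, for which $G_{rw}=aV$ and $G_{bw}=-\sqrt a\,|\mathbf 1\rangle\langle\mathbf 1|$. The eigenfunctions of $V^\dagger V$ are $\sqrt2\cos\omega_nt$, with eigenvalues $\omega_n^{-2}$ and $\omega_n=(n+\frac12)\pi$. The product formula for $\cosh$ and the partial-fraction series for $\tanh$ then reduce Eq. (23) to

$$\Phi^{-1}=\cosh\theta+(1-y)\,a\,\frac{\sinh\theta}{\theta},\qquad\theta=a\sqrt{1-x}.$$

**Spectrum of $\mathcal A_\mu$.** The chains appear in the eigenvalues of $\mathcal A_\mu$. *For $g\ge2$ and any real $f\in C^2[0,1]$ with $f(0)=0$,*

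$$\Big|\operatorname{Tr}f(\mathcal A_\mu)-\sum_{m\ge1}N_m\,f(1-\mu^{2m})\Big|\le\frac32\nu\,\frac{1+\mu}{1-\mu}\max|f'|+\frac34\nu\max|f''| .\tag{28}$$

To prove this we use $\frac{d}{d\tau}\operatorname{Tr}f(A+\tau B)=\operatorname{Tr}[f'(A+\tau B)B]$ for self-adjoint trace-class operators. For $k\ne k'$, the operator $E_k^\dagger E_{k'}$ is a block of $B_{k'}$. By Eq. (14), the off-diagonal terms of $\mathcal A_\mu$ have total trace norm at most $\frac32\nu(1+\mu)/(1-\mu)$. Removing them costs at most the first term on the right of Eq. (28).

What remains is $\sum_k\lambda_kA_k$, with weights $\lambda_k=(1-\mu^2)\mu^{2k}$ that sum to one. We switch on its terms one at a time. For $0\le\tau\le\lambda_k$ put

$$W=\sum_{i<k}\lambda_iA_i+\tau A_k,\qquad s=1-\mu^{2k}+\tau .$$

The ordering (7) gives $sA_k\le W\le s$, and hence $0\le s-W\le1-A_k$. It follows that $\pm[f'(W)-f'(s)]\le(1-A_k)\max|f''|$. Taking the trace with $A_k$ and using Eq. (14), we find

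$$\left|\operatorname{Tr}[f'(W)A_k]-f'(s)\operatorname{Tr}A_k\right|\le\tfrac34\nu\max|f''| .$$

We integrate over $\tau$ and sum over $k$. Up to the second error term in Eq. (28), the result is

$$\sum_{k\ge0}\operatorname{Tr}A_k\left[f(1-\mu^{2k+2})-f(1-\mu^{2k})\right].$$

Summation by parts turns this into $\sum_mN_mf(1-\mu^{2m})$, which proves Eq. (28).

**Strong coupling.** By Eq. (25), $\beta>-1$ whenever $(x,y)\ne(1,1)$. We may therefore take $f(s)=\ln(1+\beta s)$. For fixed $x$ and $y$, in both regimes,

$$-\ln\Phi=g\left(\sigma+\frac{\mu}{1-\mu}\right)+\frac2\pi\sqrt g\sum_{m\ge1}p_m\ln\left[1+\beta(1-\mu^{2m})\right]+O(\ln g).\tag{29}$$

The first term is the extensive contribution expected for a determinant of a truncated convolution [22]. The second is the contribution of the chains, with the weights $p_m$ found in Section 3.1.

The individual lengths $m$ are resolved in the state conditioned on the absence of anti-Stokes photons. This state is a product of two-mode squeezed states of spinwaves and Stokes light. Their squeezing parameters $\chi_n$ are fixed by $\Phi(0,y)\propto\prod_n(1-y\tanh^2\chi_n)^{-1}$.

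At $x=0$, Eq. (25) gives $\mu=\rho$ and $\beta=-y\,a_W/(a_R+a_W)$. The numbers $\tanh^2\chi_n$ are thus exactly the eigenvalues of $\mathcal A_\rho$ multiplied by $a_W/(a_R+a_W)$. By Eq. (28), they gather at strong coupling on the discrete levels

$$\tanh^2\chi=\frac{a_W}{a_R+a_W}\left(1-\rho^{2m}\right),\qquad m=1,2,\dots\tag{30}$$

To make this precise, take a fixed closed interval of positive numbers that contains the $m$-th level in its interior and no other level. Bounding its indicator function above and below by smooth functions shows that it contains $\frac2\pi\sqrt g\,p_m+O(\ln g)$ modes. A strongly coupled triple of Ref. [13] produces only the level $m=1$. The conditioning event is exponentially rare in $g$, so Eq. (30) describes the structure of the state and is not a preparation scheme.

## 4. Conclusions

We have analyzed the two-sideband Raman interface at arbitrary coupling. Its decomposition into triples is never exact, and it already fails at the order at which four-wave mixing first appears.

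At strong coupling with dominant anti-Stokes scattering, the triples give way to chains in which one spinwave undergoes the same three-mode operation $m$ times. We have constructed the modes and bounded the error in operator norm. The attainable fractions of spinwaves are $2\sqrt m-\sqrt{m-1}-\sqrt{m+1}$. We have also found the joint counting statistics exactly for all couplings, and shown that the same fractions determine its term of order $\sqrt g$ in both regimes.

The results have three limits. The chains account for almost all coupled spinwaves but not for all optical modes, and the remaining light carries most of the four-wave-mixing photons in Eq. (27). For dominant Stokes scattering we have established the chain weights in the output statistics, but we do not claim a decomposition of $\mathbf G$ itself. Finally, we have kept the lossless, phase-matched, fast-collision model of Ref. [13]. How far the chains survive absorption and dispersion remains open.

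## References

[1] Duan, L.-M.; Lukin, M.D.; Cirac, J.I.; Zoller, P. *Nature* **2001**, *414*, 413.

[2] Nunn, J.; Walmsley, I.A.; Raymer, M.G.; et al. *Phys. Rev. A* **2007**, *75*, 011401.

[3] Raymer, M.G.; Mostowski, J. *Phys. Rev. A* **1981**, *24*, 1980.

[4] Raymer, M.G. *J. Mod. Opt.* **2004**, *51*, 1739.

[5] Wasilewski, W.; Raymer, M.G. *Phys. Rev. A* **2006**, *73*, 063816.

[6] Michelberger, P.S.; Champion, T.F.M.; Sprague, M.R.; et al. *New J. Phys.* **2015**, *17*, 043006.

[7] Lauk, N.; O'Brien, C.; Fleischhauer, M. *Phys. Rev. A* **2013**, *88*, 013823.

[8] Nunn, J.; Munns, J.H.D.; Thomas, S.; et al. *Phys. Rev. A* **2017**, *96*, 012338.

[9] Ji, J.-W.; Simon, C. arXiv:2605.00446, **2026**.

[10] Thomas, S.E.; Hird, T.M.; Munns, J.H.D.; et al. *Phys. Rev. A* **2019**, *100*, 033801.

[11] Guo, J.; Wu, Z.; Bao, G.; et al. arXiv:2505.02424, **2025**.

[12] Wasilewski, W.; Fernholz, T.; Jensen, K.; et al. *Opt. Express* **2009**, *17*, 14444.

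[13] Parniak, M.; Pęcak, D.; Wasilewski, W. Multimode Raman light-atom interface in warm atomic ensemble as multiple three-mode quantum operations. arXiv:1505.04118, **2015**.

[14] Slepian, D. *Bell Syst. Tech. J.* **1964**, *43*, 3009.

[15] Watson, G.N. *A Treatise on the Theory of Bessel Functions*, 2nd ed.; Cambridge University Press, 1944.

[16] Tracy, C.A.; Widom, H. *Commun. Math. Phys.* **1994**, *161*, 289.

[17] Beckermann, B.; Townsend, A. *SIAM J. Matrix Anal. Appl.* **2017**, *38*, 1227.

[18] Karnik, S.; Romberg, J.; Davenport, M.A. *Appl. Comput. Harmon. Anal.* **2021**, *55*, 97.

[19] Newman, D.J. *Michigan Math. J.* **1964**, *11*, 11.

[20] Halmos, P.R.; Wallen, L.J. *J. Math. Mech.* **1970**, *19*, 657.

[21] Simon, B. *Trace Ideals and Their Applications*, 2nd ed.; American Mathematical Society, 2005.

[22] Kac, M. *Duke Math. J.* **1954**, *21*, 501.
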